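\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Idempotence of finitely generated divisible semirings]{Idempotence of finitely generated\\ additively divisible semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kepka and Korbel\'a\v{r} that a finitely generated commutative semiring is additively idempotent whenever it is additively divisible, together with Korbel\'a\v{r}'s two conjectures on almost-divisibility. No unity is assumed, and the results extend to semirings of matrices. They follow from a theorem on finitely generated semimodules over a commutative monoid, which holds precisely when the monoid has no free submonoid of infinite rank. We also consider non-commutative parasemifields that are finitely generated as semirings. These are additively idempotent if the multiplicative group is nilpotent, but need not be if it is metabelian: every countable commutative parasemifield embeds into a two-generated metabelian one.
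\end{abstract}

\maketitle

\section{Introduction}

A non-zero finitely generated commutative ring is never additively divisible; in particular, it cannot be a field of characteristic zero. For semirings the situation is different, since every additively idempotent semiring is divisible and many of these are finitely generated. It is natural to ask whether idempotence is the only possible reason for divisibility.

\begin{definition}
A \emph{semiring} is a non-empty set with an associative and commutative addition and an associative multiplication that distributes over the addition from both sides. Neither a zero nor a unity is required. A semiring is \emph{commutative} if its multiplication is, and it is a \emph{parasemifield} if its multiplicative semigroup is a group.

Let $\N=\{1,2,\dots\}$. An element $a$ of a commutative semigroup $M(+)$ is
\begin{itemize}
\item \emph{idempotent} if $2a=a$, \emph{torsion} if $\N a$ is finite, and \emph{regular} if $a=a+b+a$ for some $b\in M$;
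\item \emph{divisible} if $a\in nM$ for every $n\in\N$;
\item \emph{strongly almost-divisible} if $a\in pM$ for infinitely many primes $p$;
\item \emph{almost-divisible} if $ka$ is strongly almost-divisible for some $k\in\N$;
\item \emph{weakly divisible} if for infinitely many primes $p$ there is $k\in\N$ coprime to $p$ with $ka\in pM$.
\end{itemize}
The semigroup has one of these properties if all its elements do. For a semiring, the properties always refer to the addition.
\end{definition}

Each of the four divisibility properties implies the next one. The first three are taken from \cite{factors}, and the last is a convenient weakening.

Every parasemifield is additively divisible. Kala and Korbel\'a\v{r} \cite{KK} proved that a commutative parasemifield that is finitely generated as a semiring is additively idempotent. This settled a problem arising from the classification of simple commutative semirings \cite{simple}; the case of two generators had been solved in \cite{JKK}. They also suggested that the result should extend to additively divisible semirings. Such an extension had been proposed by Kepka and Korbel\'a\v{r} \cite[Conjecture (A)]{notes-div}, and Korbel\'a\v{r} \cite{torsion,groups} formulated two companion conjectures on almost-divisibility. Our first result confirms all three.

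\begin{theorem}\label{main}
Let $S$ be a finitely generated commutative semiring or, more generally, a finitely generated semiring of $d\times d$ matrices over a commutative semiring.

(a) $S$ is additively divisible if and only if it is additively idempotent.

(b) $S$ is additively strongly almost-divisible if and only if it is additively regular and torsion.

(c) $S$ is additively almost-divisible if and only if it is additively weakly divisible, if and only if it is torsion.

In each case it suffices that the divisibility condition holds for the elements of one finite generating set.
\end{theorem}

The closest earlier result is due to Korbel\'a\v{r} \cite{factors}, who proved the conjectures for commutative semirings \emph{with a unity}, and more generally for factors of the monoid semirings $\N[\mathcal C]$, where $\mathcal C$ is a submonoid of $\N_0^n$. Without a unity, parts (a) and (c) were known for one generator \cite{KL,torsion}. The multiplicative analogue of (a) was recently proved by Siejwa \cite{siejwa}.

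The assumption of a unity is a real restriction. Adjoining a unity destroys divisibility. Nor can one argue with one element at a time: every countable commutative semigroup embeds into the additive semigroup of a one-generated semiring \cite{KL}, so a divisible element need not be torsion. One has to use the divisibility of all the generators together, and the natural setting for this is that of semimodules.

Let $\Lambda$ be a commutative monoid. By a \emph{$\Lambda$-semimodule} we mean a commutative semigroup $M(+)$ on which $\Lambda$ acts by endomorphisms, with $1\in\Lambda$ acting trivially. It is \emph{generated} by $e_1,\dots,e_r$ if each of its elements is a non-empty sum of elements $\lambda e_i$ with $\lambda\in\Lambda$. We determine exactly over which monoids the conjectures are true.

\begin{theorem}\label{modules}
The following are equivalent for a commutative monoid $\Lambda$.
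\begin{enumerate}
\item[(i)] $\Lambda$ contains no free commutative submonoid of infinite rank.
\item[(ii)] Every $\Lambda$-semimodule generated by finitely many weakly divisible elements is torsion.
\item[(iii)] Every finitely generated divisible $\Lambda$-semimodule is idempotent.
\end{enumerate}
\end{theorem}

The theorem of \cite{factors} on almost-divisibility is contained in the case of one generator and $\Lambda\sub\N_0^n$.

\medskip

It remains to ask whether commutativity can be dropped. Theorem \ref{main} certainly fails for general non-commutative rings, because $\Q$ embeds, with the same unity, into a two-generated ring \cite{OVW}. This says nothing about parasemifields, whose non-commutative case was mentioned as a further direction in \cite{kala}. We show that the theorem of Kala and Korbel\'a\v{r} extends to nilpotent multiplicative groups, and that it already fails in derived length two.

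\begin{theorem}\label{noncomm}
(a) Let $S$ be a parasemifield that is finitely generated as a semiring. If its multiplicative group is nilpotent, or more generally locally polycyclic-by-finite, then $S$ is additively idempotent.

(b) Every countable commutative parasemifield embeds into a parasemifield that is generated by two elements as a semiring and whose multiplicative group is abelian-by-cyclic. In particular, such a parasemifield may contain the positive rationals $\Q^+$, and so need not be additively idempotent.
\end{theorem}

Two generators are optimal in (b), as a one-generated semiring is commutative. We do not know whether every countable \emph{non-commutative} parasemifield embeds into a finitely generated one.

\medskip

Let us describe the method. The subsemiring of bounded elements of a parasemifield was used in \cite{notes,JKK}, and the idea of passing to its Grothendieck ring is from \cite{KK}. The proofs in \cite{KK,factors} continue by an induction over the faces of a convex cone. We instead attach a set of bounded elements to each generator, combine their Grothendieck groups into one module over a non-commutative algebra, and take a simple factor of this module. No convex geometry is needed. For Theorem \ref{noncomm}(a) we add P.~Hall's generic freeness theorem \cite{hall}. Part (b) adapts the idea, familiar from the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}, of storing countably many elements in one function and recovering them from its shifts. Since $1+1$ has to be inverted at every coordinate, we store them in a Toeplitz sequence instead of a sparse one.

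Section \ref{s2} contains the preliminaries. In Section \ref{s3} we prove the main implication of Theorem \ref{modules}, and in Section \ref{s4} we deduce Theorems \ref{main} and \ref{modules}. Sections \ref{s5} and \ref{s6} are devoted to the two parts of Theorem \ref{noncomm}.

\section{Bounded elements and narrow monoids}\label{s2}

Let $M(+)$ be a commutative semigroup. For $a\in M$ we put
$$Q_a=\set{x\in M}{x+y=na\ \text{for some}\ y\in M,\ n\in\N}.$$
This is a subsemigroup containing $a$, and $x+x'\in Q_a$ implies $x,x'\in Q_a$. Let $G(Q_a)$ be its Grothendieck group and put $V_a=\Q\otimes_\Z G(Q_a)$. The class of $x\in Q_a$ in $V_a$ is denoted by $[x]$; these classes span $V_a$ over $\Q$.

\begin{lemma}\label{bounded}
Let $a,b\in M$.
\begin{enumerate}
\item[(i)] If $a$ is not torsion, then $[a]\neq0$ in $V_a$.
\item[(ii)] If $\lambda$ is an endomorphism of $M$ and $\lambda b\in Q_a$, then $\lambda Q_b\sub Q_a$.
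\item[(iii)] If $ka=pb$ for some $k\in\N$ and a prime $p$, then $b\in Q_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $[a]=0$, then some multiple $ma$ vanishes in $G(Q_a)$, that is, $ma+z=z$ for some $z\in Q_a$. Choose $y$ and $n$ with $z+y=na$. Adding $y$ gives $(m+n)a=na$, so $a$ is torsion.

(ii) If $x+y=nb$ and $\lambda b+y'=ma$, then $\lambda x+(\lambda y+ny')=nma$.

(iii) We have $b+(p-1)b=ka$.
\end{proof}

\begin{definition}
A commutative monoid is \emph{narrow} if it contains no free commutative submonoid of infinite rank.
\end{definition}

Submonoids and homomorphic images of narrow monoids are narrow, and so is every abelian group $H$ of finite torsion-free rank $\dim_\Q(\Q\otimes H)$. In particular, submonoids of $\Q^n(+)$ and submonoids of finitely generated commutative monoids are narrow.

\begin{lemma}\label{primes}
Let $\Lambda$ be a narrow monoid, $F$ a field of characteristic zero and $\chi:\Lambda\to F(\cdot)$ a monoid homomorphism. Let $H\leq F^\times$ be the group generated by the non-zero values of $\chi$, and let $c_1,\dots,c_r\in F$. Then only finitely many primes are invertible in the ring $B=\Z[H,c_1,\dots,c_r]\sub F$.
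\end{lemma}
\begin{proof}
If $H$ had infinite torsion-free rank, there would be multiplicatively independent non-zero values $\chi(\lambda_1),\chi(\lambda_2),\dots$, and the $\lambda_n$ would generate a free submonoid of $\Lambda$ of infinite rank. Hence there are $h_1,\dots,h_m\in H$ such that $H/\gen{h_1,\dots,h_m}$ is a torsion group. The ring $B$ is then integral over the finitely generated ring
$$B_0=\Z[h_1^{\pm1},\dots,h_m^{\pm1},c_1,\dots,c_r],$$
so a prime that is invertible in $B$ is invertible in $B_0$.

By the Nullstellensatz applied to $\Q\otimes B_0\neq0$, there is a unital homomorphism from $B_0$ to a number field. Its image is integral over $\Z[1/N]$ for some $N\in\N$. If a prime $p$ is invertible in $B_0$, then $1/p$ is integral over $\Z[1/N]$, and so $p$ divides $N$.
\end{proof}

\section{Every semimodule over a narrow monoid that is generated by finitely many weakly divisible elements is torsion}\label{s3}

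We prove the statement of the title in the following form. Note that the generator $e_j$ is produced by the proof; not every generator of infinite order has the stated property.

\begin{theorem}\label{key}
Let $\Lambda$ be a narrow monoid and $M$ a $\Lambda$-semimodule generated by $e_1,\dots,e_r$. If $M$ is not torsion, then some $e_j$ is not weakly divisible.
\end{theorem}
\begin{proof}
Write $Q_i=Q_{e_i}$, $V_i=V_{e_i}$ and $v_i=[e_i]\in V_i$, and put $V=V_1\oplus\dots\oplus V_r$. If all the generators were torsion, then $M$ would be torsion. So $V\neq0$ by Lemma \ref{bounded}(i).

\smallskip
\emph{Step 1: an algebra acting on $V$.} For $1\leq i,j\leq r$ put
$$\Lambda_{ij}=\set{\lambda\in\Lambda}{\lambda e_j\in Q_i}.$$
By Lemma \ref{bounded}(ii), each $\lambda\in\Lambda_{ij}$ maps $Q_j$ into $Q_i$. Thus $\Lambda_{ij}\Lambda_{jk}\sub\Lambda_{ik}$, and each $\Lambda_{ii}$ is a submonoid of $\Lambda$. Let $\lambda_{ij}:V_j\to V_i$ be the linear map induced by $\lambda\in\Lambda_{ij}$, extended by zero to the other summands of $V$. Then
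\begin{equation}\label{compose}
\lambda_{ij}\mu_{jk}=(\lambda\mu)_{ik}\qquad(\lambda\in\Lambda_{ij},\ \mu\in\Lambda_{jk}).
\end{equation}
Hence the $\Q$-span $A$ of all the maps $\lambda_{ij}$ is a subalgebra of $\mathrm{End}_\Q(V)$. It contains the projections $\varepsilon_i=1_{ii}$ onto the summands $V_i$, and so also the identity. The space $\varepsilon_iA\varepsilon_j$ is spanned by the maps $\lambda_{ij}$ with $\lambda\in\Lambda_{ij}$.

Since $Q_i$ is closed under taking summands,
\begin{equation}\label{span}
\text{every element of $Q_i$ is a sum of elements $\lambda e_j$ with $1\leq j\leq r$ and $\lambda\in\Lambda_{ij}$.}
\end{equation}
As $[\lambda e_j]=\lambda_{ij}v_j$ in $V_i$, the $A$-module $V$ is generated by $v_1,\dots,v_r$.

\smallskip
\emph{Step 2: a simple factor.} Being non-zero and finitely generated, $V$ has a simple factor-module $W$. Let $\pi:V\to W$ be the projection, and put $W_i=\varepsilon_iW$ and $w_i=\pi(v_i)\in W_i$. The $w_i$ generate $W$, so we can fix $j$ with $w_j\neq0$.

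For every $0\neq w\in W_j$ we have $\varepsilon_jA\varepsilon_jw=\varepsilon_jAw=W_j$. Thus $W_j$ is a simple module over the $\Q$-algebra $\varepsilon_jA\varepsilon_j$, which is commutative by \eqref{compose}. This algebra therefore acts on $W_j$ through a field $F$ of characteristic zero, and $W_j=Fw_j$. We obtain a monoid homomorphism $\chi:\Lambda_{jj}\to F(\cdot)$ and an additive map $\varphi:Q_j\to F$, defined by
$$\lambda_{jj}w=\chi(\lambda)w\quad(w\in W_j),\qquad\qquad \pi([x])=\varphi(x)w_j\quad(x\in Q_j).$$
Note that $\varphi(e_j)=1$. Let $H\leq F^\times$ be generated by the non-zero values of $\chi$.

\smallskip
\emph{Step 3: for each $i$ there is $c_i\in F$ such that $\varphi(\lambda e_i)\in Hc_i\cup\{0\}$ for all $\lambda\in\Lambda_{ji}$.} We have $\lambda_{ji}w_i=\varphi(\lambda e_i)w_j$. If this vanishes for all $\lambda\in\Lambda_{ji}$, take $c_i=0$. Otherwise fix $\nu\in\Lambda_{ji}$ with $\nu_{ji}w_i\neq0$ and put $c_i=\varphi(\nu e_i)$.

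Since $W=Aw_j$, the space $W_i$ is spanned by the vectors $\mu_{ij}w_j$ with $\mu\in\Lambda_{ij}$. The map $\nu_{ji}$ does not vanish on $W_i$, so there is $\mu\in\Lambda_{ij}$ with $\nu_{ji}\mu_{ij}w_j\neq0$, that is, $\chi(\nu\mu)\neq0$. Now let $\lambda\in\Lambda_{ji}$. The commutativity of $\Lambda$ and \eqref{compose} give
$$(\nu\mu)_{jj}\,\lambda_{ji}=(\lambda\mu)_{jj}\,\nu_{ji}.$$
Applying both sides to $w_i$ we get $\chi(\nu\mu)\varphi(\lambda e_i)=\chi(\lambda\mu)c_i$, which proves the claim.

\smallskip
\emph{Step 4: conclusion.} By \eqref{span} and Step 3, the image of $\varphi$ lies in the ring $B=\Z[H,c_1,\dots,c_r]$. Suppose that $ke_j=pb$, where $b\in M$ and $p$ is a prime not dividing $k$. Then $b\in Q_j$ by Lemma \ref{bounded}(iii), and so $k=p\varphi(b)\in pB$. As $k$ and $p$ are coprime, $p$ is invertible in $B$. By Lemma \ref{primes}, applied to the narrow monoid $\Lambda_{jj}$, this is possible only for finitely many $p$.
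\end{proof}

\section{Every finitely generated additively divisible commutative semiring is additively idempotent}\label{s4}

We first convert Theorem \ref{key} into identities. The passage from (i) to (iii) below is as in \cite[Theorem 2.3]{notes-div}.

\begin{corollary}\label{identities}
Let $\Lambda$ be a narrow monoid and $M$ a $\Lambda$-semimodule generated by $e_1,\dots,e_r$.
\begin{enumerate}
\item[(i)] If all $e_i$ are weakly divisible, there is $n\in\N$ with $2nx=nx$ for all $x\in M$.
\item[(ii)] If all $e_i$ are strongly almost-divisible, there is $n\in\N$ with $(n+1)x=x$ for all $x\in M$.
\item[(iii)] If all $e_i$ are divisible, then $2x=x$ for all $x\in M$.
\end{enumerate}
\end{corollary}
\begin{proof}
An identity of the form $kx=\ell x$ is preserved by sums and by endomorphisms, so it suffices to check it on the generators.

(i) By Theorem \ref{key}, each $e_i$ is torsion, so some multiple $n_ie_i$ is idempotent. Take $n=n_1\cdots n_r$.

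(ii) Take $n$ from (i) and write $e_i=py$ with a prime $p>n$. As $ny$ is idempotent, $ne_i=ny$, and
$$e_i+ne_i=(p-n)y+2ny=(p-n)y+ny=e_i.$$

(iii) Take $n$ from (i) and write $e_i=ny$. Then $e_i$ is idempotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
By Corollary \ref{identities}, condition (i) implies (ii) and (iii). Suppose that (i) fails, and let $E\sub\Lambda$ be a free commutative submonoid with basis $\lambda_1,\lambda_2,\dots$. Put
$$E'=\set{\lambda\in\Lambda}{\lambda\mu\in E\ \text{for some}\ \mu\in\Lambda}.$$
This is a submonoid containing $E$, and a product lies in $E'$ if and only if both factors do. The natural map $G(E)\to G(E')$ of Grothendieck groups is injective. Indeed, if $\alpha\lambda=\beta\lambda$ with $\alpha,\beta\in E$ and $\lambda\in E'$, we multiply by an element $\mu$ with $\lambda\mu\in E$ and cancel in $E$.

The multiplicative group $\R^+$ is divisible, so the homomorphism $G(E)\to\R^+$ given by $\lambda_n\mapsto1/n$ extends to $G(E')$. Restricting to $E'$ and sending $\Lambda\setminus E'$ to $0$, we obtain a monoid homomorphism $\chi:\Lambda\to\R(\cdot)$. The additive semigroup generated by $\chi(\Lambda)$ is a $\Lambda$-semimodule generated by $1$. It is a subsemiring of $\R$ containing every $1/n$, so it is divisible and not torsion. Hence both (ii) and (iii) fail.
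\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An idempotent element is divisible. A regular torsion element lies in a finite subgroup, so it is divisible by every prime not dividing the order of that subgroup. A torsion element has an idempotent multiple, so it is almost-divisible and hence weakly divisible.

For the converse implications, let $S$ be generated by $d\times d$ matrices $s_1,\dots,s_m$ over a commutative semiring $T$. (A commutative semiring is the case $d=1$, $T=S$.) Let $\Lambda$ be the monoid of endomorphisms of $T^d(+)$ generated by the multiplications by the entries of $s_1,\dots,s_m$. It is commutative and finitely generated, hence narrow. Let $M\sub T^d$ be the $\Lambda$-semimodule generated by the $md$ columns of $s_1,\dots,s_m$.

If $w$ is a product of generators, then each column of $s_\ell w$ is a linear combination of the columns of $s_\ell$, with coefficients that are sums of products of entries of the generators. So the columns of all elements of $S$ lie in $M$, and $S(+)$ embeds into $M^d$. If $s_1,\dots,s_m$ are weakly divisible, strongly almost-divisible or divisible in $S$, then their columns have the same property in $M$. The corresponding identity of Corollary \ref{identities} then holds in $M$, and hence in $S$. These three identities say, respectively, that $S$ is torsion, that every element of $S$ lies in a finite additive subgroup, and that $S$ is additively idempotent.
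\end{proof}

\section{Every nilpotent parasemifield that is finitely generated as a semiring is additively idempotent}\label{s5}

The role of Lemma \ref{primes} will now be played by the following result of P.~Hall.

\begin{theorem}[\cite{hall}; see also {\cite[Section 15.4]{robinson}}]\label{hall}
Let $H$ be a polycyclic-by-finite group and $L$ a finitely generated $\Z H$-module. Then there are a free abelian subgroup $L_0\leq L$ and $N\in\N$ such that every element of $L/L_0$ is annihilated by a power of $N$.
\end{theorem}

\begin{theorem}\label{polycyclic}
Let $S$ be a semiring with a unity, generated as a semiring by a polycyclic-by-finite group $\Gamma$ of units. If $1_S$ is weakly divisible, then $S$ is torsion.
\end{theorem}
\begin{proof}
Suppose that $S$ is not torsion; then neither is $1_S$. The set $Q=Q_{1_S}$ is a subsemiring, invariant under conjugation by $\Gamma$. It is closed under taking summands, so it is additively generated by the monoid $C=\Gamma\cap Q$. By Lemma \ref{bounded}(i), $R=\Q\otimes G(Q)$ is a non-zero $\Q$-algebra, and it is spanned by the classes $[c]$, $c\in C$. Let $W$ be a simple left $R$-module.

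For $c\in C$ we have $cC=Cc$, and thus $[c]R=R[c]$. So the kernel and the image of $[c]$ on $W$ are submodules, and $c$ acts either as zero or bijectively. Let $C_0$ be the submonoid of elements that act bijectively. If $c,d\in C_0$, then $cd=d'c$ with $d'=cdc^{-1}\in C$. As $d'$ cannot act as zero, $d'\in C_0$. Thus $C_0$ satisfies the Ore condition $C_0c\cap C_0d\neq\emptyset$. It follows that $H=C_0^{-1}C_0$ is a subgroup of $\Gamma$, namely the group of fractions of $C_0$, and that the action of $C_0$ on $W$ extends to $H$.

Fix $0\neq w\in W$ and put $L=\Z H\,w\sub W$. Then $[x]w\in L$ for every $x\in Q$. The group $H$ is polycyclic-by-finite and $L$ is additively torsion-free. By Theorem \ref{hall}, $L$ embeds into a free $\Z[1/N]$-module for some $N\in\N$. Taking a suitable coordinate, we get an additive map $\psi:L\to\Z[1/N]$ with $\psi(w)\neq0$.

Let $k1_S=pb$, where $p$ is a prime not dividing $k$. Then $b\in Q$ by Lemma \ref{bounded}(iii), and $k\psi(w)=p\psi([b]w)$. Hence $p$ divides $\psi(w)$ in $\Z[1/N]$. Only finitely many primes do so, and $1_S$ is therefore not weakly divisible.
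\end{proof}

\begin{proof}[Proof of Theorem \ref{noncomm}(a)]
A finite set of semiring generators of $S$ generates a polycyclic-by-finite subgroup $\Gamma$; recall that finitely generated nilpotent groups are polycyclic. The unity is divisible, because $1_S=n(n1_S)^{-1}$. By Theorem \ref{polycyclic}, $2n1_S=n1_S$ for some $n\in\N$. Multiplying by $(n1_S)^{-1}x$ gives $2x=x$ for every $x\in S$.
\end{proof}

Non-commutative parasemifields of this kind do exist: take the integral Heisenberg group with a bi-invariant linear order, and the maximum as the addition.

\section{Every countable commutative parasemifield embeds into a two-generated metabelian parasemifield}\label{s6}

We use the standard lexicographic extension of a parasemifield.

\begin{definition}
Let $K$ be a parasemifield with an automorphism $\sigma$. We denote by $K\gen{s;\sigma}$ the semidirect product $\set{ks^n}{k\in K,\ n\in\Z}$, where $sks^{-1}=\sigma(k)$. Put $\deg(ks^n)=n$. The sum of two elements of different degrees is the one of larger degree, and $ks^n+k's^n=(k+k')s^n$. If $\sigma$ is the identity, we write $K\gen{s}$.
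\end{definition}

A sum of several terms is computed by discarding the terms of non-maximal degree and adding the coefficients of the others. Multiplication from either side shifts all degrees equally and acts additively on the coefficients. So $K\gen{s;\sigma}$ is a parasemifield containing $K$.

Functions with values in a parasemifield will be added and multiplied pointwise, and its elements are identified with constant functions.

\begin{lemma}\label{patch}
Let $X=X_1\sqcup\dots\sqcup X_m$ be a set, and let $\omega_i:X\to K\gen{t}$ be functions such that $\omega_i=1$ on $X_i$ and $\deg\omega_i<0$ outside $X_i$. Let $f,g_1,\dots,g_m:X\to K\gen{t}$ be functions whose degrees are bounded above and below, with $g_i=f$ on $X_i$. Then $f=\sum_ig_i\omega_i^N$ for all large $N$.
\end{lemma}
\begin{proof}
On $X_i$ the $i$-th term equals $f$, and for large $N$ all the other terms have smaller degree.
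\end{proof}

The construction has two stages. In the first we obtain finite generation up to an automorphism.

\begin{proposition}\label{toeplitz}
Every countable commutative parasemifield $P$ embeds into a commutative parasemifield $K$ with an automorphism $\sigma$ such that $K$ is generated as a semiring by finitely many $\gen{\sigma}$-orbits.
\end{proposition}
\begin{proof}
Let $c_0,c_1,\dots$ list the elements of $P$, with repetitions allowed. Put $c_{-1}=1$ and $p_j=c_{j-1}^2c_j^{-1}$ for $j\geq0$, so that
\begin{equation}\label{cj}
c_j=\prod_{\ell=0}^{j}p_\ell^{-2^{j-\ell}}.
\end{equation}
Let $T=P\gen{t}$. Let $\Z_2$ be the ring of $2$-adic integers, $v$ its valuation, and $\Omega=\Z_2\setminus\Z$. On the parasemifield of all functions $\Omega\to T$ consider the automorphism $(\sigma f)(z)=f(z+1)$. Call a function \emph{periodic} if for some $j$ it depends only on $z$ modulo $2^j$. Define
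$$x(z)=p_{v(z)}\,t^{2v(z)},\qquad x_i=\sigma^ix\quad(i\in\Z).$$
Let $K$ be the multiplicative group generated by the periodic functions and all the $x_i$. It contains $P$, and $\sigma K=K$.

\smallskip
\emph{$K$ is a parasemifield.} It suffices to show that $1+f\in K$ for $f\in K$. Write $f=g\prod_{i\in I}x_i^{m_i}$, with $g$ periodic and $I$ finite, and put $h=\prod_{i\in I}x_i^{\max(m_i,0)}$. We claim that every $w\in\Z_2$ has a neighbourhood $U$ such that $(1+f)h^{-1}$ is constant on $U\cap\Omega$.

The function $x_i$ is constant near every point other than $-i$, while $\deg x_i(z)\to+\infty$ as $z\to-i$. So the claim is clear unless $w=-i$ for some $i\in I$ with $m_i\neq0$. If $m_i>0$, then near $w$ we have $1+f=f$, and $fh^{-1}$ is constant. If $m_i<0$, then near $w$ we have $1+f=1$, and $h$ is constant. This proves the claim. By the compactness of $\Z_2$, the function $(1+f)h^{-1}$ is periodic, and so $1+f\in K$.

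\smallskip
\emph{$K$ is generated by the orbits of $t,t^{-1},x,x^{-1}$.} Let $K'$ be the semiring generated by these orbits. We have to show that it contains all periodic functions. For $j\geq0$ consider $d_j=x^{-1}+t^{-2j-1}\in K'$. Then
$$d_j(z)=\begin{cases}p_\ell^{-1}t^{-2\ell}&\text{if } v(z)=\ell\leq j,\\ t^{-2j-1}&\text{if } v(z)>j.\end{cases}$$
Among the residues modulo $2^{j+1}$, exactly $2^{j-\ell}$ have valuation $\ell\leq j$, and one is zero. By \eqref{cj}, the product
$$\prod_{i=0}^{2^{j+1}-1}\sigma^id_j$$
is therefore a constant function, equal to $c_j$ times a power of $t$. Hence $K'$ contains all the $c_j$, and so $T\sub K'$. The same product now shows that $d_j^{-1}\in K'$.

For $j\geq1$ the function $\omega=t^{-2}d_{j-1}d_j^{-1}\in K'$ satisfies
$$\omega(z)=\begin{cases}t^{-2}&\text{if } v(z)<j,\\ p_jt^{-1}&\text{if } v(z)=j,\\ 1&\text{if } v(z)>j.\end{cases}$$
Apply Lemma \ref{patch} to the partition of $\Omega$ into residue classes modulo $2^{j+1}$, to the shifts of $\omega$, and to constant functions $g_i$. We find that $K'$ contains every function that depends only on $z$ modulo $2^{j+1}$. Thus $K'=K$.
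\end{proof}

In the second stage we make the automorphism inner and reduce the number of generators.

\begin{proposition}\label{two}
Let $K$ be a commutative parasemifield with an automorphism $\sigma$, generated as a semiring by finitely many $\gen{\sigma}$-orbits. Then $K$ embeds into a parasemifield $S$ that is generated by two elements as a semiring and whose multiplicative group is abelian-by-cyclic.
\end{proposition}
\begin{proof}
Choose a list $k_2,\dots,k_{r-1}$, where $r\geq3$, that is closed under inversion and whose orbits generate $K$. Put $L=K\gen{u}$ and extend $\sigma$ to $L$ by $\sigma(u)=u$. Let
$$D=\set{f:\Z\to L}{f(n+r)=\sigma(f(n))\ \text{for all}\ n\in\Z}.$$
Evaluation at $0,\dots,r-1$ shows that $D\cong L^r$, so $D$ is a commutative parasemifield containing a copy of $K$. It has the automorphism $(\tau f)(n)=f(n+1)$. We put $S=D\gen{s;\tau}$; the multiplicative group of $S$ is abelian-by-cyclic.

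Define $y\in D$ by
$$y(0)=u,\qquad y(1)=u^{-1},\qquad y(i)=k_iu^{-2}\quad(2\leq i\leq r-1),$$
and write $y_n=\tau^ny$. Let $S'$ be the subsemiring generated by $a=s$ and $b=ys^{-1}$. We show that $S'=S$.

We have $ab=y_1$ and $ba=y_0$, and for $f\in D$ also $afb=y_1\tau(f)$ and $bfa=y_0\tau^{-1}(f)$. By induction on the number of indices, $S'$ contains all products $y_1^{m_1}\cdots y_\beta^{m_\beta}$ with $\beta\geq1$ and all products $y_\alpha^{m_\alpha}\cdots y_0^{m_0}$ with $\alpha\leq0$, provided that all the exponents are positive. Consequently,
\begin{equation}\label{walk}
\prod_{n=\alpha}^{\beta}y_n^{m_n}\in S'\qquad\text{whenever $\alpha\leq0\leq\beta$ and all $m_n\geq1$.}
\end{equation}

For $0\leq i\leq r-1$ put $\omega_i=y_{-i}y_{1-i}$, so that $\omega_i(n)=y(n-i)y(n-i+1)$. The $u$-degrees of the values of $y$ repeat the pattern $1,-1,-2,\dots,-2$. Hence $\omega_i=1$ on $i+r\Z$, and $\omega_i$ has negative $u$-degree elsewhere. Elements of $D$ have bounded $u$-degree, and two of them that agree at $i$ agree on $i+r\Z$. Lemma \ref{patch} therefore gives
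\begin{equation}\label{glue}
f=\sum_{i=0}^{r-1}g_i\omega_i^N\quad\text{for large $N$, whenever $f,g_i\in D$ and $g_i(i)=f(i)$ for all $i$.}
\end{equation}

The multiplicative semigroup generated by $y(0),\dots,y(r-1)$ contains $u^{\pm1}$ and all $k_i^{\pm1}$, so it is a group. Hence for each $0\leq i\leq r-1$ there are exponents $m_{ij}\geq1$ with $y(i)^{-1}=\prod_{j=0}^{r-1}y(j)^{m_{ij}}$. The element $g_i=\prod_{j=0}^{r-1}y_{j-i}^{m_{ij}}$ satisfies $g_i(i)=y(i)^{-1}$. Moreover, $g_i\omega_i^N\in S'$ for every $N$, by \eqref{walk} with $\alpha=-i$ and $\beta=r-1-i$. By \eqref{glue} we get $y^{-1}\in S'$, and so $s^{-1}=y^{-1}b\in S'$.

It follows that $S'\cap D$ contains all the $y_n$, and hence all the $\omega_i$. For a fixed $i$, the values at $i$ of the elements of $S'\cap D$ form a subsemiring of $L$ that contains $y(n)$ for every $n\in\Z$. It contains $u^{\pm1}$ and the orbits of $k_2,\dots,k_{r-1}$, so it equals $L$. Using \eqref{glue} once more, we conclude that $D\sub S'$. Since $s^{\pm1}\in S'$, we have $S'=S$.
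\end{proof}

Theorem \ref{noncomm}(b) follows by combining Propositions \ref{toeplitz} and \ref{two}. We close with its consequence for the other two parts of \cite[Theorem 1.2]{KK}, which concern semifields and ideal-simple semirings. Recall that a semiring is \emph{additively constant} if all sums in it are equal.

\begin{corollary}
There is a finitely generated ideal-simple semiring that is not a ring and is neither additively idempotent nor additively constant. It can be chosen to have a zero, with the non-zero elements forming a metabelian group under multiplication.
\end{corollary}
\begin{proof}
Apply Theorem \ref{noncomm}(b) to $\Q^+$, and adjoin an additively neutral and multiplicatively absorbing element.
\end{proof}

\end{document}
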